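# The implicit renewal theorem without renewal theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the implicit renewal theorem of Jelenković and Olvera-Cravioto for branching recursions with real weights. It covers mixed signs, infinitely many weights and infinite drift, and it uses no renewal theorem. The idea is to replace the normalized tail $r$ by $r/(1+r)$. An algebraic identity then yields an $L^2$ estimate, from which convergence follows directly. We also reduce the application to the linear recursion to one elementary inequality.

## 1. Introduction

### The theorem

Let $(N,C_1,\dots,C_N)$ be a random vector with $N\in\{0,1,\dots,\infty\}$ and real weights $C_j$. Put $C_j=0$ for $j>N$. Sums over $j$ run over the indices with $C_j\neq0$. Write $x^\pm=\max(\pm x,0)$ and $m(\beta)=E\sum_j|C_j|^\beta$. Fix $\alpha>0$ and consider the following hypotheses.

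- **(H1)** $m(\alpha)=1$, and $m(\gamma)<\infty$ for some $0\le\gamma<\alpha$.
- **(H2)** $\mu:=E\sum_j|C_j|^\alpha\log|C_j|\in(0,\infty]$.
- **(H3)** There is no $\lambda>0$ such that, almost surely, $\log|C_j|\in\lambda\mathbb Z$ for every nonzero weight $C_j$.

Let $R$ be a real random variable independent of the weights, and set
$$\Delta_\pm(t)=P(\pm R>t)-E\sum_j\mathbf 1(\pm C_jR>t),\qquad t>0 .$$
For each choice of sign, consider the condition
$$E(R^\pm)^\beta<\infty\ \text{ for all }0<\beta<\alpha,\qquad \int_0^\infty|\Delta_\pm(t)|\,t^{\alpha-1}dt<\infty. \tag{I$_\pm$}$$
When it holds, define
$$H_\pm=\frac1\mu\int_0^\infty\Delta_\pm(t)\,t^{\alpha-1}dt,\qquad\text{with }1/\infty=0 .$$

**Theorem 1** ([1, Theorem 3.4]). *Assume (H1)–(H3).*

*(a) Suppose all $C_j\ge0$ almost surely. For either sign, $(\mathrm I_\pm)$ implies*
$$\lim_{t\to\infty}t^\alpha P(\pm R>t)=H_\pm .$$

*(b) Suppose $P(C_j<0)>0$ for some $j$, and both $(\mathrm I_+)$ and $(\mathrm I_-)$ hold. Then*
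$$\lim_{t\to\infty}t^\alpha P(R>t)=\lim_{t\to\infty}t^\alpha P(R<-t)=\frac{H_++H_-}{2}.$$

In [1] it is assumed that some single $\log|C_j|$ is nonlattice on $\{C_j\ne0\}$. This implies (H3), so Theorem 1 contains the full statement of [1, Theorem 3.4].

### Previous proofs

The case $N=1$ is due to Goldie [2], following Kesten [3] and Grincevičius [4]. Jelenković and Olvera-Cravioto treated nonnegative branching weights in [5] and real weights in [1]. The proof in [1], which also streamlines Goldie's treatment of mixed signs, has four parts.

1. Construct a weighted tree, identify its mean measures with matrix convolution powers, telescope over the generations, and show that the remainder vanishes.
2. Smooth the equation, and use [2, Lemma 9.1] to obtain direct Riemann integrability.
3. Apply Sgibnev's matrix key renewal theorem on the real line [6].
4. Remove the smoothing with a monotone density lemma.

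The later accounts and variants known to me also use smoothing and a key renewal theorem; see [7] for branching and [8, §2.4], [9] for $N=1$. Even the scalar renewal theorem needs a substantial proof, for example by compactness and the Choquet–Deny lemma [10, Chapter XI], by coupling [11], or by a complex Tauberian theorem [12]. The papers [13, 14] address the separate question of when the limit is positive.

### What is new

The contribution is the proof in Section 2. It uses none of the four parts above, and no Fourier, compactness, coupling or Tauberian theorem takes their place. Cases (a) and (b) are proved together. Beyond basic integration theory, the only fact used is that a subgroup of $\mathbb R$ is cyclic or dense.

Section 3 gives a short proof of the application of Theorem 1 to the linear recursion [1, Theorem 4.6]. The lattice variant [1, Theorem 3.6] is a separate statement and is not treated here.

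Several individual devices are known:

- The change of measure is standard [4, 15].
- Working on a multiplicative group follows [16], and the Mellin identity (2) appears in [13].
- Exploiting the remainder left by a concave change of unknown is the principle of the generalized relative entropy method [17].
- Squared increments occur in martingale proofs of the Choquet–Deny theorem [18].
- Integrating a renewal equation over a half-line, as in Step 3, is classical [10].

To my knowledge, combining these through the substitution $u=r/(1+r)$ is new. The substitution removes any need to prove beforehand that $r$ is bounded.

## 2. Proof of Theorem 1

### Setup

In case (a) it suffices to treat the sign $+$, since we may replace $R$ by $-R$. Let $\Gamma$ be the multiplicative group $(0,\infty)$ in case (a), and $\mathbb R\setminus\{0\}$ in case (b). For a function $f$ on $\Gamma$, put
$$\bar f(t)=f(e^t)\ \text{ in case (a)},\qquad \bar f(t)=\tfrac12\big(f(e^t)+f(-e^t)\big)\ \text{ in case (b)}.$$
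The measure $\nu$ on $\Gamma$ defined by $\int f\,d\nu=\int_{\mathbb R}\bar f(t)\,dt$ is invariant under multiplication by elements of $\Gamma$.

Since $m(\alpha)=1$, the formula
$$Ef(A)=E\sum_j|C_j|^\alpha f(C_j)$$
defines the law of a random element $A$ of $\Gamma$. Let $X=\log|A|$. Then $Ee^{-\varepsilon X}=m(\alpha-\varepsilon)<\infty$ for $0\le\varepsilon\le\alpha-\gamma$. In particular $EX^-<\infty$, and $EX=\mu$. Define
$$Kf(x)=Ef(x/A),\qquad r(x)=|x|^\alpha P(R/x>1),\qquad g=r-Kr .$$
By independence, $Kr(x)=|x|^\alpha E\sum_j\mathbf 1(C_jR/x>1)$. Hence $g(\pm t)=t^\alpha\Delta_\pm(t)$ whenever $t>0$ and $\pm t\in\Gamma$. So $g\in L^1(\nu)$, and in both cases we must prove
$$r(x)\longrightarrow\frac1\mu\int g\,d\nu\qquad(|x|\to\infty). \tag{1}$$

For $0<\varepsilon<\alpha-\gamma$, put $M_\varepsilon f=\int|x|^{-\varepsilon}f(x)\,\nu(dx)$. The moment assumption on $R$, with $\beta=\alpha-\varepsilon$, says that $M_\varepsilon r<\infty$. For $0\le f\le r$, invariance of $\nu$ gives the absolutely convergent identity
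$$M_\varepsilon(f-Kf)=\kappa_\varepsilon M_\varepsilon f,\qquad\text{where }\kappa_\varepsilon=1-Ee^{-\varepsilon X}. \tag{2}$$
As $\varepsilon\downarrow0$,
$$\kappa_\varepsilon/\varepsilon\to\mu,\qquad M_\varepsilon g\to\int g\,d\nu,\qquad M_\varepsilon|g|\to\int|g|\,d\nu. \tag{3}$$
The first limit holds by monotone convergence, since $(1-e^{-\varepsilon X})/\varepsilon\uparrow X$. The other two hold by domination by $(1+|x|^{-\varepsilon_0})|g|$, for a fixed $\varepsilon_0\in(0,\alpha-\gamma)$. In particular, $\kappa_\varepsilon>0$ for small $\varepsilon$.

### Step 1. An $L^2$ estimate

Put
$$u=\frac r{1+r},\qquad\text{so that }0\le u\le\min(1,r).$$
For $p,q\ge0$ we have the identity
$$\frac p{1+p}-\frac q{1+q}=\frac{p-q}{(1+p)^2}+(1+q)\Big(\frac p{1+p}-\frac q{1+q}\Big)^2 .$$
Take $p=r(x)$ and $q=r(x/A)$, and take expectations:
$$u-Ku=\frac g{(1+r)^2}+D,\qquad\text{where }D(x)\ge E\big(u(x)-u(x/A)\big)^2. \tag{4}$$
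For small $\varepsilon$, (2) gives
$$M_\varepsilon(u-Ku)=\kappa_\varepsilon M_\varepsilon u\le\kappa_\varepsilon M_\varepsilon r=M_\varepsilon g .$$
Therefore
$$M_\varepsilon D\le M_\varepsilon\Big(g-\frac{g}{(1+r)^2}\Big)\le M_\varepsilon|g| .$$
By Fatou's lemma and (3), $\int D\,d\nu\le\int|g|\,d\nu$. Thus (4) yields
$$u-Ku\in L^1(\nu),\qquad E\int\big(u(x)-u(x/A)\big)^2\,\nu(dx)<\infty. \tag{5}$$

### Step 2. The increments of $u$ tend to zero

We show that for every $a\in\Gamma$,
$$u(ax)-u(x)\to0\qquad(|x|\to\infty). \tag{6}$$

By invariance of $\nu$, the set
$$G=\{c\in\Gamma:\ u(c\,\cdot)-u\in L^2(\nu)\}$$
is a subgroup of $\Gamma$. By (5), it contains $A$ almost surely. So the subgroup $\log(G\cap(0,\infty))$ of $\mathbb R$ contains $\log A^2=2X$ almost surely. By (H3) this subgroup is not cyclic, and hence it is dense. In case (b), $G$ also contains a negative number. In both cases, $G$ is dense in $\Gamma$.

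Since tail probabilities are monotone, $r(yx)\le y^\alpha r(x)$ for $y\ge1$. Consequently
$$u(yx)\le y^\alpha u(x)\le u(x)+y^\alpha-1\qquad(y\ge1). \tag{7}$$
Fix $b>1$ and choose $c\in G$ with $b\le a/c\le b^2$. For every $y\in[1,b]$, both $y$ and $a/(cy)$ lie in $[1,b^2]$. Two applications of (7) give
$$u(ax)-u(x)\le u(cxy)-u(xy)+2(b^{2\alpha}-1).$$
Since $c\in G$,
$$\int_1^b\big(u(cxy)-u(xy)\big)^2\,\frac{dy}y\le2\int_{|z|\ge|x|}\big(u(cz)-u(z)\big)^2\,\nu(dz)\to0 .$$
Hence $\inf_{1\le y\le b}|u(cxy)-u(xy)|\to0$, and so
$$\limsup_{|x|\to\infty}\big(u(ax)-u(x)\big)\le2(b^{2\alpha}-1).$$
Letting $b\downarrow1$ shows that the upper limit is at most $0$. Replacing $(a,x)$ by $(1/a,ax)$ shows that the lower limit is at least $0$. This proves (6).

### Step 3. The function $u$ has a limit

We have $\overline{Ku}(s)=E\bar u(s-X)$ and $0\le\bar u(s)\le\min(1,e^{\alpha s})$. Integrating over $s\le t$ gives
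$$\int_{|x|\le e^t}(u-Ku)\,d\nu=\int_{-\infty}^t\bar u(s)\,ds-E\int_{-\infty}^{t-X}\bar u(s)\,ds=E\int_0^X\bar u(t-s)\,ds, \tag{8}$$
where $\int_0^X=-\int_X^0$ if $X<0$. By (5), the left side has a finite limit $L$ as $t\to\infty$. By (6), $\bar u(t-s)-\bar u(t)\to0$ for each $s$.

If $\mu<\infty$, then $E|X|<\infty$. By dominated convergence, the right side of (8) equals $\mu\bar u(t)+o(1)$. Hence $\bar u(t)\to L/\mu$.

If $\mu=\infty$, replace $X$ on the right side of (8) by the integrable variable $\min(X,n)$. This can only decrease that side. The same argument gives $\limsup\bar u(t)\le L/E\min(X,n)$ for all large $n$. Hence $\bar u(t)\to0$.

Thus $u(x)$ converges as $|x|\to\infty$. In case (b) we use (6) with $a=-1$ to pass from $\bar u$ to $u$.

### Step 4. The constant

It follows that $r=u/(1-u)$ has a limit $H\in[0,\infty]$ as $|x|\to\infty$. Hence
$$\varepsilon M_\varepsilon r=\int_{\mathbb R}\varepsilon e^{-\varepsilon t}\,\bar r(t)\,dt\to H\qquad(\varepsilon\downarrow0),$$
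since the bound $\bar r(t)\le e^{\alpha t}$ shows that each half-line $(-\infty,t_0]$ contributes only $O(\varepsilon)$. On the other hand, (2) and (3) give
$$\varepsilon M_\varepsilon r=\frac{M_\varepsilon g}{\kappa_\varepsilon/\varepsilon}\to\frac1\mu\int g\,d\nu .$$
This proves (1), and with it Theorem 1. ∎

## 3. The linear recursion

Let $(Q,N,C_1,C_2,\dots)$ be a random vector with $Q$ real and arbitrary dependence among its entries. Attach an independent copy $(Q_v,N_v,C_{v1},C_{v2},\dots)$ to each finite word $v$ of positive integers. Put $\Pi_\emptyset=1$ and $\Pi_{vj}=\Pi_vC_{vj}$.

**Theorem 2** ([1, Theorem 4.6]). *Assume $m(\alpha)=1$, (H2), (H3), $E|Q|^\alpha<\infty$, and one of the following:*

1. *$\alpha>1$, $m(1)<1$ and $E(\sum_j|C_j|)^\alpha<\infty$;*
2. *$0<\alpha\le1$ and $E(\sum_j|C_j|^{\alpha/(1+\delta)})^{1+\delta}<\infty$ for some $\delta>0$.*

*Then $\sum_v\Pi_vQ_v$ converges absolutely almost surely. Let $R,R_1,R_2,\dots$ be independent copies of this sum, independent of $(Q,N,C_1,\dots)$. Then*
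$$R\overset{d}=Q+\sum_jC_jR_j .$$
*Moreover, (H1), $(\mathrm I_+)$ and $(\mathrm I_-)$ hold, so Theorem 1 applies, and*
$$H_\pm=\frac1{\alpha\mu}E\Big[\Big(\big(Q+\sum_jC_jR_j\big)^\pm\Big)^\alpha-\sum_j\big((C_jR_j)^\pm\big)^\alpha\Big].$$

The following inequality replaces Lemmas 4.8–4.11, 5.2 and 5.3 of [1], and it also gives the moment bounds that [1] imports from [5]. As in [1], we use the independence of one summand from the rest. Removing the largest summand first avoids the case distinctions.

**Lemma 3.** *Let $0<\theta\le1$, $\beta>\theta$, $p=\beta/\theta$ and $q=\max(1,p-1)$. Let $Y_0,Y_1,\dots$ be independent real random variables with $w:=\sum_i\big\||Y_i|^\theta\big\|_q<\infty$. Then $Y=\sum_iY_i$ converges absolutely almost surely, and*
$$E\int_0^\infty\Big|\mathbf 1(Y>t)-\sum_i\mathbf 1(Y_i>t)\Big|\,\beta t^{\beta-1}dt\le(p+1)2^{p-1}w^p .$$

*Proof.* Put $Z_i=|Y_i|^\theta$ and $S=\sum_iZ_i$. Minkowski's inequality gives $\|S\|_q\le w$. So, almost surely, $\sum_i|Y_i|\le S^{1/\theta}<\infty$, and some index $k$ maximizes $Z_k$.

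Let $J$ be the integral inside the expectation. Separating the $k$th term gives
$$J\le\big|(Y^+)^\beta-(Y_k^+)^\beta\big|+\sum_{i\ne k}Z_i^p .$$
By subadditivity of $x\mapsto x^\theta$, the numbers $(Y^+)^\theta$ and $(Y_k^+)^\theta$ lie in $[0,S]$ and differ by at most $\sum_{i\ne k}Z_i$. The mean value theorem therefore gives
$$J\le(p+1)S^{p-1}\sum_{i\ne k}Z_i .$$
For $i\ne k$ we have $Z_i\le S/2$, that is, $S\le2(S-Z_i)$. Hence
$$J\le(p+1)2^{p-1}\sum_iZ_i(S-Z_i)^{p-1}.$$
Now $Z_i$ and $S-Z_i$ are independent, $E(S-Z_i)^{p-1}\le w^{p-1}$, and $\sum_iEZ_i\le w$. Taking expectations proves the lemma. ∎

*Proof of Theorem 2.* Put $\theta=1$ in case 1 and $\theta=\alpha/(1+\delta)$ in case 2. In both cases $W=|Q|^\theta+\sum_j|C_j|^\theta$ satisfies $EW^{\alpha/\theta}<\infty$. In particular, (H1) holds with $\gamma=\theta$.

Let $\theta<\beta\le\alpha$, and put $\beta'=\max(\theta,\beta-\theta)<\beta$. Let $V,V_1,V_2,\dots$ be i.i.d., independent of $(Q,N,C_1,\dots)$, with $E|V|^{\beta'}<\infty$. Conditionally on $(Q,N,C_1,\dots)$, apply Lemma 3 to $Y_0=Q$ and $Y_j=C_jV_j$. Here $w\le W(1+E|V|^{\beta'})$. Dropping the term $\mathbf 1(Q>t)$ changes the integral by at most $|Q|^\beta$. We obtain
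$$E\int_0^\infty\Big|\mathbf 1\Big(Q+\sum_jC_jV_j>t\Big)-\sum_j\mathbf 1(C_jV_j>t)\Big|\,\beta t^{\beta-1}dt\le c_\beta\big(1+E|V|^{\beta'}\big)^{\beta/\theta}, \tag{9}$$
where $c_\beta<\infty$ does not depend on the law of $V$. The same bound holds with $(Q,C_j)$ replaced by $(-Q,C_j)$ or by $(|Q|,|C_j|)$.

*Moments.* Let $T_n$ be the sum of $|\Pi_vQ_v|$ over the words of length less than $n$, and let $T=\lim_nT_n$. Then $T_0=0$ and
$$T_{n+1}\overset d=|Q|+\sum_j|C_j|\,T_{n,j},$$
where the $T_{n,j}$ are i.i.d. copies of $T_n$, independent of $(Q,N,C_1,\dots)$. By monotone convergence, $ET^\beta<\infty$ whenever $m(\beta)<1$ and, for some finite $B$,
$$ET_{n+1}^\beta\le m(\beta)\,ET_n^\beta+B\qquad\text{for all }n. \tag{10}$$

For $\beta\le1$, subadditivity gives (10) with $B=E|Q|^\beta$. The first limit in (3), which involves only the weights, shows that $m(\beta)<1$ for $\beta<\alpha$ close to $\alpha$. So in case 2, $ET^\beta<\infty$ for all $0<\beta<\alpha$.

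In case 1, convexity gives $m<1$ on $[1,\alpha)$, and taking $\beta=1$ gives $ET<\infty$. For $1<\beta<\alpha$, inequality (9) with $(|Q|,|C_j|)$ and $V\overset d=T_n$ gives (10) as soon as $ET^{\max(1,\beta-1)}<\infty$. Induction on $\lceil\beta\rceil$ again yields $ET^\beta<\infty$ for all $0<\beta<\alpha$.

*Conclusion.* The series defining $R$ therefore converges absolutely, and $E|R|^\beta<\infty$ for $0<\beta<\alpha$. Grouping its terms by the first letter of $v$ gives the fixed point equation.

Apply (9) with $\beta=\alpha$, first to $(Q,R_j)$ and then to $(-Q,-R_j)$ in place of $(Q,V_j)$. This proves the integral conditions in $(\mathrm I_+)$ and $(\mathrm I_-)$. It also justifies exchanging expectation and integration in the definition of $H_\pm$. Since $\sum_j|C_jR_j|^\theta<\infty$ almost surely, we also have $\sum_j|C_jR_j|^\alpha<\infty$ almost surely. We may therefore integrate term by term using
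$$\int_0^\infty\mathbf 1(y>t)\,t^{\alpha-1}dt=(y^+)^\alpha/\alpha,$$
which gives the stated formula for $H_\pm$. ∎
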